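\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{\mathbf e}

\title[The index of the central limit theorem for smooth flows]
{Iterated sceneries and the index of the central limit theorem for smooth flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $\alpha\in(0,1)$ we construct a $C^\infty$ volume-preserving flow of zero entropy on a closed manifold such that the ergodic integrals of every smooth centered observable, divided by $T^\alpha$, converge to a multiple (in general nonzero) of the fractional Brownian motion of index $\alpha$. We also construct a smooth flow that satisfies the central limit theorem with a slowly varying normalization. Dolgopyat, Dong, Kanigowski and N\'andori found an example of index $1$ and asked which indices of regular variation are possible. For flows, the answer is therefore the whole interval $[0,1]$. Our examples are smooth relatives of the iterated random walk in random scenery.
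\end{abstract}

\maketitle
\tableofcontents

\section{Model and main result}\label{secmod}

We study a particle that climbs through a stratified medium of height $4$, goes back down along the same path, and is translated before its next climb. Write $\T=\R/\Z$ and $\N=\{0,1,\dots\}$, and let $\|s\|$ be the distance from $s$ to $\Z$. The motion depends on the following data.
\begin{itemize}
\item Let $\lambda=2\cos(2\pi/7)$, so that $\lambda^3+\lambda^2-2\lambda-1=0$. We set $v=\sqrt2\,(1,\lambda,\lambda^2)$ and
\[
Q=\begin{pmatrix}0&1&0\\0&0&1\\1&2&-1\end{pmatrix},\quad D_1=Q^{-1},\quad D_2=(Q+{\rm Id})^{-2},\quad D_3={\rm Id}\,.
\]
The $D_i$ are commuting elements of $SL_3(\Z)$. For $m\in\Z^2$, the matrix $D^m:=D_1^{m_1}D_2^{m_2}$ satisfies
\[
D^mv=e^{-\ell\cdot m}v,\qquad \ell=(\ell_1,\ell_2):=(\log\lambda,\,2\log(1+\lambda))\,.
\]
Both $\ell_i$ are positive. Their ratio is irrational, because the conjugate $\lambda'=2\cos(6\pi/7)$ of $\lambda$ satisfies $|\lambda'|>1>|1+\lambda'|$.
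\item Let $\nu:\T\to\R$ and $\beta:\T^2\to(0,\infty)$ be smooth, and let $\Theta_u(z)=(z_1,z_2+u\nu(z_1))$ be the corresponding shear flow on $\T^2$.
\item Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[\frac14,\infty)$. We set
\[
w(s,h):=\frac{\chi\big(\sqrt{\|s\|^2+h^2}\big)}{2\sqrt{\|s\|^2+h^2}}\,.
\]
\item Given $\omega\in\T^5$, let $R$ be the translation of $\Sigma:=(\R/2\Z)^3\times\T^2\times\T^3$ defined by
\[
R(x,z,y)=\big(x+2(\omega_1,\omega_2,\omega_3),\ z+(\omega_4,\omega_5),\ y+v\big)\,.
\]
\end{itemize}
We write $x_i=\varepsilon_is_i$ with $\varepsilon_i=\pm1$ and $s_i\in[0,1]$. The medium $M^+$ is the set of points
\[
(\varepsilon,s,z,y,h)\in\{\pm1\}^3\times[0,1]^3\times\T^2\times\T^3\times[0,4]
\]
with the following identifications, for $i=1,2,3$:
\begin{itemize}
\item at heights $h\le i$, the sign $\varepsilon_i$ is forgotten when $s_i\in\{0,1\}$;
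\item at heights $h\ge i$, we identify $(s_i=1,\,y)$ with $(s_i=0,\,D_iy)$.
\end{itemize}
Thus the bottom of $M^+$ is $\Sigma$, and the $i$-th circle splits into two circles at height $i$. With $w_i:=w(s_i,h-i)$, the particle follows the vector field
\begin{equation}\label{field}
\mathcal X=\frac1{1+w_1+w_2+w_3}\left(\partial_h+\sum_{i=1}^2w_{i+1}\Big(\frac{\beta(z)}{\ell_i}\,\partial_{s_i}+\nu(z_1)\,\partial_{z_2}\Big)\right).
\end{equation}
Let $M^-$ be a second copy of $M^+$, carrying $-\mathcal X$. We glue the two tops by the identity, and the bottom of $M^-$ to the bottom of $M^+$ by $R$. We check in Section~\ref{secflow} that this gives a closed $9$-dimensional manifold $M$ and a $C^\infty$ flow $(F_t)$. The flow preserves the smooth probability measure $\mu$ proportional to $(1+w_1+w_2+w_3)\dd x\dd z\dd y\dd h$.

Consider the climb starting from $(x,z,y)\in\Sigma$, where no $x_i$ is an integer. Set
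\[
Z_1(h):=\int_{-\infty}^{h-2}w(s_2,h')\dd h',\qquad Z_2(h):=\int_{-\infty}^{h-3}w(s_3,h')\dd h',
\]
and define $X(h)=(X_1(h),X_2(h))$ by
\begin{equation}\label{defX}
X_1:=s_1+\frac1{\ell_1}\int_0^{Z_1}\beta(\Theta_uz)\dd u,\qquad
X_2:=s_2+\frac1{\ell_2}\int_{Z_1}^{Z_1+Z_2}\beta(\Theta_uz)\dd u\,.
\end{equation}
The position $P_h(x,z,y)\in M^+$ of the particle at height $h$ is obtained by keeping $\varepsilon$ and $s_3$, and by replacing
\begin{equation}\label{position}
z\ \mbox{ by }\ \Theta_{Z_1+Z_2}z,\qquad (s_1,s_2)\ \mbox{ by }\ X-\lfloor X\rfloor,\qquad y\ \mbox{ by }\ D^{\lfloor X\rfloor}y\,.
\end{equation}
So $Z$ plays the role of a walk, $X$ sums a first scenery $(\beta(\Theta_uz))_u$ along $Z$, and the ergodic integral
\[
S_TA:=\int_0^TA\circ F_t\dd t
\]
of an observable $A$ sums a second scenery $(D^my)_{m\in\Z^2}$ along $X$. This three-layer structure resembles the iterated random walk in random scenery of Guillotin-Plantard, P\`ene and Watbled~\cite{GPW}.

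Let $C^r_0$ be the space of $C^r$ observables of zero mean. Following~\cite{DDKN}, a smooth system \emph{satisfies the central limit theorem (CLT) with normalization $a_T$} if, for every $A\in C_0^r$, the ratio $S_TA/a_T$ converges in distribution to a centered Gaussian law of variance $\sigma(A)^2$, and if $\sigma$ is not identically zero. When $a_T$ is regularly varying of index $\alpha$, we call $\alpha$ the \emph{index} of the CLT.

\smallskip
\noindent{\bf Index $1/2$.} This is the classical case, which contains the volume-preserving Anosov diffeomorphisms~\cite{Bowen}. It also occurs with logarithmic corrections~\cite{Gouezel} and in zero entropy~\cite{DDKN,DFK}.

\noindent{\bf Other exponents.} Other powers of $T$ are known to occur with non-Gaussian limits. Examples are the stable laws of intermittent maps~\cite{Gouezel}, the limit laws of horocycle flows~\cite{BF}, and the Kesten--Spitzer process~\cite{KS}, which Le Borgne~\cite{LB} realized in a smooth system. Gaussian limits, including fractional Brownian motions, are known for observables that are specially built for the purpose and need not be smooth~\cite{BD,Lacey}.

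\noindent{\bf Index $1$, and the question.} Dolgopyat, Dong, Kanigowski and N\'andori~\cite{DDKN} constructed an analytic flow satisfying the CLT with $a_T=T/(\log T)^{1/4}$. They observed that all earlier examples have index $1/2$, and asked which indices are possible. To our knowledge, $1/2$ and $1$ are the only values obtained so far.

\begin{thm}\label{THM}
There is an integer $r$ with the following property. For every $\alpha\in[0,1)$ one can choose $\nu$, $\beta$ and $\omega$ so that the $C^\infty$ volume-preserving flow $(F_t)$, which has zero entropy, satisfies the CLT with index $\alpha$. More precisely, there is a map $\sigma:C_0^r(M)\to[0,\infty)$, positive at some $C^\infty$ observable, such that the following holds for every $A\in C^r_0(M)$, under $\mu$, as $T\to\infty$.
\begin{itemize}
\item[(I)] If $\alpha\in(0,1)$, then $(T^{-\alpha}S_{Tt}A)_{t\ge0}$ converges in distribution in $C([0,\infty))$ to $\sigma(A)B^{(\alpha)}$, where $B^{(\alpha)}$ is a standard fractional Brownian motion of Hurst index $\alpha$.
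\item[(II)] If $\alpha=0$, then $S_TA/a_T$ converges in distribution to the centered Gaussian law of variance $\sigma(A)^2$, where $a_T$ is slowly varying and does not depend on $A$.
\end{itemize}
\end{thm}

\begin{cor}\label{COR}
A real number $\alpha$ is the index of the CLT for some smooth volume-preserving flow on a closed manifold if and only if $0\le\alpha\le1$.
\end{cor}

As in~\cite{KS,GPW}, the variance of the last layer is governed by the self-intersection local time of the layer below it. In those papers this local time is random in the limit, so the limit law is not Gaussian. Here each descent undoes the preceding climb, and so $X$ visits the site $m$ with a deterministic frequency $p(\ell\cdot m)$. The first scenery lets us tune $p$. The translation by $v$ renews the second scenery at $m$ after about $e^{\ell\cdot m}$ climbs. For $\alpha>0$ we arrange that $p(U)\asymp U^{-1/2}e^{-(1-\alpha)U}$. At time $T$ the relevant sites are then those with $\ell\cdot m\approx\log T$. There are about $\log T$ of them, and each contributes about $T^\alpha/\sqrt{\log T}$.

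Several tools come from elsewhere. Undoing a motion by a mirror copy is the device of Wilson's plug~\cite{Wilson}. Smooth surface flows whose saddles create logarithmic delays are classical, see~\cite{Kochergin}. Unit equations were used to prove central limit theorems for commuting toral maps in~\cite{FP,CC}.

\smallskip
{\bf Outline of the article.} In Section~\ref{secscen} we prove a limit theorem for weighted sums in the scenery $(D^my)_m$. In Section~\ref{secred} we show that, for almost every $\omega$, the lower layers can be replaced by their averages up to a logarithmic error. In Section~\ref{secflow} we apply these two results to the flow and prove Theorem~\ref{THM}. Section~\ref{secconj} contains the proof of Corollary~\ref{COR} and treats discrete time. There we obtain diffeomorphisms for $1/2<\alpha<1$, but not for $\alpha<1/2$.

We write $\gamma:=1-\alpha$ and $\ee(u):=e^{2{\rm i}\pi u}$. Lebesgue measures on tori are normalized, and $c,C$ are positive constants that may change from line to line.

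\section{A convergence result for sums in a toral scenery}\label{secscen}

We begin with two arithmetic facts. Let $k\in\Z^3\setminus\{0\}$. The difference between $k\cdot v$ and the nearest integer is a nonzero algebraic integer of degree at most $6$, whose conjugates are $O(|k|)$. Hence $\|k\cdot v\|\ge c|k|^{-5}$. It follows that there is an integer $r_0$ such that
\begin{equation}\label{dioph}
\forall m\in\N^2,\qquad \|e^{-\ell\cdot m}\,k\cdot v\|\ge c\,|k|^{-r_0}e^{-\ell\cdot m}\,.
\end{equation}
Indeed, this is clear if $e^{-\ell\cdot m}|k\cdot v|\le\frac12$. Otherwise $|m|\le C\log(2|k|)$, so that $k'=(D^m)^{\top}k$ has size at most $C|k|^C$, and we apply the first bound to $k'$. From now on $r:=\max(r_0+4,14)$.

Next, for $U\ge1$, consider the measure
\[
\Pi_U:=\frac{\ell_1\ell_2}{U}\sum_{m\in\N^2}\delta_{\ell\cdot m-U}\,.
\]
It satisfies $\Pi_U([j,j+1))\le C(1+\max(j,0))$ for $j\in\Z$. If $f$ is Riemann integrable with compact support, then
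\begin{equation}\label{weyl}
\int f\dd\Pi_U\longrightarrow\int_\R f\qquad(U\to\infty)\,.
\end{equation}
To see this, sum first over $m_2\in\Z$, which gives an $\ell_2$-periodic function of $\ell_1m_1-U$. The constraint $m_2\ge0$ amounts to $m_1\le U/\ell_1+O(1)$, and Weyl's equidistribution theorem applies, uniformly in the starting point.

By a diagonal argument, we can fix a function $\Omega(U)\to\infty$, with $\Omega(U)\le\log U$ for large $U$, such that
\begin{equation}\label{weyl2}
\max_{|j|\le\Omega(U)}\left|\int_{[j,j+1)}f\dd\Pi_U-\int_j^{j+1}f\right|\longrightarrow0
\end{equation}
for each of the countably many functions $f(u)=\sin^2(\pi e^{-u}k\cdot v)$.

\begin{prop}\label{PRO1}
Let $\alpha\in[0,1)$, let $p:[0,\infty)\to(0,\infty)$ be continuous, and set $L(U):=e^Up(U)$. Let $(\psi_m)_{m\in\N^2}$ be real functions on $\T^3$. Assume the following.
\begin{itemize}
\item[(i)] If $\alpha>0$, then $p(U)\sim c_1U^{-1/2}e^{-\gamma U}$ for some $c_1>0$. If $\alpha=0$, then $L$ is $C^1$ and $L'/L\sim\eta$, where $\eta$ is non-increasing and slowly varying, $\eta\to0$ and $\eta\,\Omega\to\infty$.
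\item[(ii)] The family $(\psi_m)$ is bounded in $C^r$ and converges pointwise to a function $\psi$ as $\min(m_1,m_2)\to\infty$.
\item[(iii)] The bounded function $\varphi:=\sum_mp(\ell\cdot m)\,\psi_m\circ D^m$ has zero mean.
\end{itemize}
Let $y$ be uniform on $\T^3$, let $Y_n:=\sum_{j=0}^{n-1}\varphi(y+jv)$, and set
\begin{equation}\label{an}
a_T:=T^\alpha\ \mbox{ if }\alpha>0,\qquad a_T:=L(\log T)\sqrt{\frac{\log T}{\eta(\log T)}}\ \mbox{ if }\alpha=0\,.
\end{equation}
Then $Y_n/a_n$ converges in distribution to the centered Gaussian law of variance
\begin{equation}\label{sigma}
\sigma_0^2=J\sum_{\mathcal O}\Big|\sum_{k\in\mathcal O}\widehat\psi(k)\,|k\cdot v|^{-\gamma}\Big|^2\,.
\end{equation}
Here $\mathcal O$ runs over the orbits of $\{(D^m)^\top:m\in\Z^2\}$ in $\Z^3\setminus\{0\}$, and $J>0$ depends only on $p$. If $\alpha>0$, then $(T^{-\alpha}Y_{\lfloor Tt\rfloor})_t$ converges in distribution to $\sigma_0B^{(\alpha)}$, for the topology of uniform convergence on compact sets.
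\end{prop}

\begin{proof}
\emph{Step 1: the self-intersection local time.} The role of the local time is played by $\mathcal N_n(m):=p(\ell\cdot m)\min(n,e^{\ell\cdot m})$. We claim that, for every $K$ and every $k\ne0$,
\begin{gather}
\sum_m\mathcal N_n(m)^2=O(a_n^2)\,,\label{N1}\\
\max_m\mathcal N_n(m)^2+\sum_{\min(m_1,m_2)\le K}\mathcal N_n(m)^2=o(a_n^2)\,,\label{N2}\\
\sum_mL(\ell\cdot m)^2\sin^2(\pi ne^{-\ell\cdot m}k\cdot v)\sim\pi^2J\,|k\cdot v|^{2\alpha}a_n^2\,.\label{N3}
\end{gather}
Let $U=\log n$ and $f_U(u):=L(U+u)^2/L(U)^2$ for $u\ge-U$. The sums in~\eqref{N1} and~\eqref{N3} equal
\[
\frac{UL(U)^2}{\ell_1\ell_2}\int f_U\,\phi\dd\Pi_U\,,
\]
with $\phi(u)=\phi_0(u):=\min(1,e^{-2u})$ in the first case and $\phi(u)=\sin^2(\pi e^{-u}k\cdot v)\le C_k\phi_0(u)$ in the second.

Assume $\alpha>0$. Then $UL(U)^2\sim c_1^2n^{2\alpha}$. Moreover $f_U(u)\to e^{2\alpha u}$ locally uniformly, and $f_U(u)\le C(1+|u|)e^{2\alpha u}$. Hence~\eqref{N1} and~\eqref{N3} follow from~\eqref{weyl}, since $\int_\R e^{2\alpha u}\sin^2(\pi e^{-u}\kappa)\dd u$ is a positive constant times $|\kappa|^{2\alpha}$.

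Assume $\alpha=0$ and write $\eta=\eta(U)$. By (i), we have $f_U(u)\le Ce^{u}$ for $u\ge0$ and $f_U(u)\le Ce^{\eta u}$ for $u\le0$. This gives~\eqref{N1}. It also shows that, for fixed $K'$, the values $u\notin[-K'/\eta,0]$ contribute $O(e^{-K'}+\eta)\,a_n^2$ to~\eqref{N3}. On $[-K'/\eta,0]$ we have $f_U(u)\sim e^{2\eta u}$ uniformly, and~\eqref{weyl2} applies because $\eta\,\Omega\to\infty$. Since $\int_j^{j+1}\sin^2(\pi e^{-u}k\cdot v)\dd u\to\frac12$ as $j\to-\infty$, we get $\int f_U\phi\dd\Pi_U\sim1/(4\eta)$. This is~\eqref{N3}.

Finally, a unit interval contains at most $C_K$ values $\ell\cdot m$ with $\min(m_1,m_2)\le K$. In both cases the left side of~\eqref{N2} is therefore at most $C_KL(U)^2\sum_j\sup_{[j,j+1)}f_U\phi_0=O(a_n^2/U)$.

\smallskip
\emph{Step 2: cumulants of the scenery.} We use the theorem on unit equations~\cite{ESS}: given nonzero complex numbers $\kappa_1,\dots,\kappa_q$ and a finitely generated subgroup of $\mathbb C^*$, the equation $\sum_i\kappa_iu_i=0$ has, up to a common factor, finitely many solutions in this subgroup for which no proper subsum vanishes.

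Fix $q\ge2$ and $k_1,\dots,k_q\ne0$. The maps $k\mapsto k\cdot v$ and $m\mapsto e^{-\ell\cdot m}$ are injective. So, for $S\subset\{1,\dots,q\}$, the expectation of $\prod_{i\in S}\ee(k_i\cdot D^{m^i}y)$ equals $1$ if $\sum_{i\in S}(k_i\cdot v)e^{-\ell\cdot m^i}=0$, and $0$ otherwise. A vanishing sum is a disjoint union of minimal vanishing subsums. By the theorem, the points $m^i$ involved in a minimal one have diameter at most some constant $\Delta$.

If $\{m^1,\dots,m^q\}$ has diameter larger than $q\Delta$, it splits into two groups at distance larger than $\Delta$. All the expectations above then factorize over these two groups, so the joint cumulant vanishes. By H\"older's inequality, for summable coefficients $b_i$,
\begin{equation}\label{cum}
\Big|{\rm Cum}\Big(\sum_mb_i(m)\,\ee(k_i\cdot D^my)\,;\ 1\le i\le q\Big)\Big|\le C\prod_{i=1}^q\Big(\sum_m|b_i(m)|^q\Big)^{1/q}.
\end{equation}
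The constant depends on $q$ and on the $k_i$. When every $k_i$ equals $\pm k$, the equations do not involve $k$, and the constant depends only on $q$.

\smallskip
\emph{Step 3: moments.} Let $E_n(\xi):=\sum_{j<n}\ee(j\xi)$, so that $|E_n(\xi)|\le\min(n,\|\xi\|^{-1})$. By (iii), $Y_n=\sum_{k\ne0}G_{n,k}$, where
\[
G_{n,k}:=\sum_mb_{n,k}(m)\,\ee(k\cdot D^my),\qquad b_{n,k}(m):=p(\ell\cdot m)\,\widehat\psi_m(k)\,E_n(e^{-\ell\cdot m}k\cdot v)\,.
\]
By (ii) and~\eqref{dioph}, $|b_{n,k}(m)|\le C|k|^{-4}\mathcal N_n(m)$. We express the even moments of $|G_{n,k}|$ through cumulants and use~\eqref{cum} and~\eqref{N1}. This gives, for every $q$,
\begin{equation}\label{mom}
\|G_{n,k}\|_{L^q}\le C_q|k|^{-4}a_n,\qquad\mbox{and so}\qquad\|Y_n\|_{L^q}\le C_qa_n\,.
\end{equation}
Let $q\ge3$ and $n_1,\dots,n_q\to\infty$. Expand the joint cumulant of the variables $Y_{n_i}/a_{n_i}$ as a sum over $k_1,\dots,k_q$. Each term tends to $0$ by~\eqref{cum}, \eqref{N1} and~\eqref{N2}, and is at most $C\prod_i|k_i|^{-4}$ by~\eqref{mom}. Hence this joint cumulant tends to $0$.

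\smallskip
\emph{Step 4: the variance.} The variables $G_{n,k}$ and $G_{n,k'}$ are orthogonal unless $k'=(D^d)^\top k$ for some $d\in\Z^2$, which is then unique. In that case $k'\cdot v=e^{-\ell\cdot d}k\cdot v$, and
\[
\mathbb E\big[G_{n,k}\overline{G_{n,k'}}\big]=\sum_{m\,:\,m,\,m-d\in\N^2}p(\ell\cdot m)\,p(\ell\cdot(m-d))\,\widehat\psi_m(k)\overline{\widehat\psi_{m-d}(k')}\ \frac{\sin^2(\pi ne^{-\ell\cdot m}k\cdot v)}{\sin^2(\pi e^{-\ell\cdot m}k\cdot v)}\,.
\]
By~\eqref{N2}, the terms with $\min(m_1,m_2)\le K$ are negligible for every $K$. By (i), $p(\ell\cdot(m-d))/p(\ell\cdot m)\to e^{\gamma\ell\cdot d}$ as $m\to\infty$. So (ii) and~\eqref{N3} give
\[
a_n^{-2}\,\mathbb E\big[G_{n,k}\overline{G_{n,k'}}\big]\longrightarrow J\,\widehat\psi(k)\overline{\widehat\psi(k')}\,|k\cdot v|^{-\gamma}|k'\cdot v|^{-\gamma}\,.
\]
Summing over $k$ and $k'$, with the domination~\eqref{mom}, we get $\mathbb E[Y_n^2]/a_n^2\to\sigma_0^2$. Together with Step~3, this proves the convergence of $Y_n/a_n$.

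Let now $\alpha>0$. Since $(Y_n)$ has stationary increments,
\[
T^{-2\alpha}\,\mathbb E\big[(Y_{\lfloor Tt\rfloor}-Y_{\lfloor Tt'\rfloor})^2\big]\longrightarrow\sigma_0^2|t-t'|^{2\alpha}\,.
\]
With Step~3, the finite-dimensional distributions converge to those of $\sigma_0B^{(\alpha)}$. By~\eqref{mom} with $q>1/\alpha$ and Kolmogorov's criterion, the linearly interpolated processes are tight. Interpolation changes $Y$ by at most $\|\varphi\|_\infty$, and the proof is complete.
\end{proof}

\section{An averaging result using small divisors}\label{secred}

We now show that the coordinates $(x,z)$ can be averaged out. The important point is that one choice of $\omega$ works for all observables. We set
\[
\Lambda(x):=1+\sum_{i=1}^3\log\frac1{\|x_i\|},\qquad
\mathcal G_N:=\Big\{x\,:\,\min_{i\le3}\ \min_{0\le j\le N}\|x_i+2j\omega_i\|\ge N^{-2}\Big\}\,.
\]
The complement of $\mathcal G_N$ has Lebesgue measure $O(1/N)$.

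\begin{prop}\label{PRO2}
Almost every $\omega\in\T^5$ has the following property. Let $(\Phi_m)_{m\in\N^2}$ be $C^{14}$ functions on the part of $\Sigma$ where no $x_i$ is an integer. Assume that, for some $C_0$,
\begin{itemize}
\item[(a)] $\Phi_m(x,z,y)=0$ whenever $|m|>C_0\Lambda(x)$;
\item[(b)] the derivatives of total order at most $14$ satisfy
\[
|\partial_x^j\partial_z^{j'}\partial_y^{j''}\Phi_m|\le C_0\,\Lambda(x)^{C_0}\prod_{i=1}^3\|x_i\|^{-j_i}\,.
\]
\end{itemize}
Set $\Phi(x,z,y):=\sum_m\Phi_m(x,z,D^my)$ and $\varphi(y):=\int\Phi(x,z,y)\dd x\dd z$. Then there is $C$ such that, for every large power of two $N$, every $x\in\mathcal G_N$ and all $z,y$,
\[
\max_{n\le N}\Big|\sum_{j<n}\Phi\big(R^j(x,z,y)\big)-\sum_{j<n}\varphi(y+jv)\Big|\le(\log N)^C\,.
\]
\end{prop}

\begin{proof}
Write $\langle k\rangle=1+|k|$. For $q\in\Z^5$ and $k\in\Z^3$, set
\[
H_N(q,k):=\langle k\rangle^{-4}\prod_{i=1}^5\min\big(\langle q_i\rangle^{-1},N^2\langle q_i\rangle^{-2}\big)
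\]
and
\[
\mathcal E_N(\omega):=\sum_{|m|\le(\log N)^2}\ \sum_{q\ne0}\ \sum_kH_N(q,k)\min\big(N,\|q\cdot\omega+k\cdot D^mv\|^{-1}\big)\,.
\]
We have $\sum_{q,k}H_N(q,k)\le C(\log N)^5$. For $q\neq0$ and $\omega$ uniform, $q\cdot\omega$ is uniform on $\T$, so the last minimum has mean $O(\log N)$. Hence $\int\mathcal E_N\dd\omega\le C(\log N)^{10}$. By the Borel--Cantelli lemma, almost every $\omega$ satisfies $\mathcal E_N(\omega)\le(\log N)^{12}$ for all large powers of two $N$. We fix such an $\omega$. This choice does not involve $(\Phi_m)$.

Let $\Phi_m^N:=\Phi_m\prod_{i=1}^3\big(1-\chi(N^2\|x_i\|)\big)$, and define $\Phi^N$ and $\varphi^N$ accordingly. These functions satisfy (b), with a constant independent of $N$. They vanish if some $\|x_i\|\le cN^{-2}$. By (a), they vanish identically for $|m|>(\log N)^2$ when $N$ is large.

The integral of $\|x_i\|^{-j}$ over $\{\|x_i\|\ge cN^{-2}\}$ is $O(1)$, $O(\log N)$ and $O(N^2)$ for $j=0,1,2$ respectively. We integrate by parts at most twice in each of the five coordinates of $(x,z)$, and at most four times in $y$. The Fourier coefficient of $\Phi_m^N$ at the character $\ee(q\cdot(x/2,z)+k\cdot y)$ is then seen to be at most $(\log N)^CH_N(q,k)$.

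The terms with $q=0$ add up to $\varphi^N$. Summing geometric series for the other terms, we obtain for $n\le N$
\[
\Big\|\sum_{j<n}(\Phi^N-\varphi^N)\circ R^j\Big\|_\infty\le(\log N)^C\,\mathcal E_N(\omega)\,.
\]
If $x\in\mathcal G_N$, then $\Phi^N\circ R^j=\Phi\circ R^j$ at $(x,z,y)$ for $0\le j\le N$. Finally, (a) and (b) give $\|\varphi^N-\varphi\|_\infty\le N^{-2}(\log N)^C$. The result follows.
\end{proof}

\section{Convergence of the ergodic integrals}\label{secflow}

\noindent{\bf Smoothness of the model.} The set $\{|h-i|<1\}\subset M^+$ lies over the surface with coordinates $(\varepsilon_i,s_i,h)$. On this surface, $(x_i,h)$ is a local coordinate, defined up to translation, except at the single point $o=\{s_i\in\{0,1\},\,h=i\}$. Away from $o$ we have a flat bundle. Its fiber is the closed manifold formed by the other coordinates, on which $D_i$ acts because the three matrices commute.

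Four half-discs meet at $o$. In terms of $(\varepsilon_i,s_i)$, they are glued in the cyclic order $(+,0)$, $(-,0)$, $(-,1)$, $(+,1)$, with transition maps ${\rm Id}$, $D_i^{-1}$, ${\rm Id}$, $D_i$. The product of these maps is the identity, so the flat bundle extends over $o$. The total angle at $o$ is $4\pi$. We use there the complex coordinate $\zeta$ defined by
\[
\zeta^2/2=x_i'+{\rm i}(h-i)\,,
\]
where $x_i'$ is $x_i$ minus the nearest integer. This defines the smooth structure of $M^+$.

Near $o$ we have $w_i=|\zeta|^{-2}$, and the other two functions $w_j$ vanish. The field $\partial_h/(1+w_i)$ reads $\dot\zeta={\rm i}\bar\zeta/(1+|\zeta|^2)$. Moreover
\[
\frac{w_i}{1+w_i}=\frac1{1+|\zeta|^2},\qquad(1+w_i)\dd x_i\dd h=(1+|\zeta|^2)\dd^2\zeta\,.
\]
The field that multiplies $w_i$ in~\eqref{field} is a smooth divergence-free field on the fiber, and it commutes with $D_i$. Hence $\mathcal X$ is smooth, $\mu$ has a smooth positive density, and $\mathcal X$ preserves $\mu$. Since $\mathcal X=\partial_h$ near the boundary of $M^+$, these properties pass to $M$.

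\smallskip
\noindent{\bf The special flow.} Let $\rho(s):=\int_\R w(s,h)\dd h$. Integrating explicitly near $h=0$, we find a constant $c_0$ such that
\begin{equation}\label{rho}
\rho(s)=\log\frac1{\|s\|}+c_0+o(1)\quad(\|s\|\to0),\qquad\mbox{and so}\quad{\rm Leb}(\rho\ge u)\le Ce^{-u}\,.
\end{equation}
The descent in $M^-$ retraces the climb in $M^+$. Thus, up to a null set, $(F_t)$ is the special flow over $(\Sigma,R)$ with the integrable roof $\tau(x)=8+2\sum_i\rho(s_i)$. It has zero entropy, by Abramov's formula. We write $\bar\tau$ for the mean of $\tau$.

The first scenery enters through the time $g(U,z)$ that it needs to accumulate the total $U$. Define
\[
\int_0^{g(U,z)}\beta(\Theta_uz)\dd u=U,\qquad p(U):=\int_{\T^2}e^{-g(U,z)}\dd z,\qquad\mathbb P_U({\rm d}z):=\frac{e^{-g(U,z)}}{p(U)}\dd z\,.
\]

\begin{thm}\label{THMgen}
Let $\alpha\in[0,1)$ and let $\omega$ be as in Proposition~\ref{PRO2}. Assume that $p$ satisfies Assumption~(i) of Proposition~\ref{PRO1}, that $\nu(0)=0$ and $\beta(0)=1/\gamma$, and that
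\begin{equation}\label{conc}
\forall\delta>0,\qquad\lim_{U\to\infty}\mathbb P_U\Big(\sup_{0\le u\le g(U,z)}{\rm dist}(\Theta_uz,0)>\delta\Big)=0\,.
\end{equation}
Then the conclusions of Theorem~\ref{THM} hold, with $a_T$ given by~\eqref{an}.
\end{thm}

\begin{proof}
Let $A\in C^r(M)$. Let $\widetilde A$ be the sum of its restrictions to $M^+$ and $M^-$, viewed as a function on $M^+$. Write $W(x,h):=1+\sum_iw(s_i,h-i)$. The coordinate $s_i$ has not yet moved when the particle is near height $i$. So the integral of $A$ over one climb and the following descent is
\[
\Phi(x,z,y)=\int_0^4\widetilde A\big(P_h(x,z,y)\big)\,W(x,h)\dd h\,.
\]
Fix a smooth $\theta\ge0$, supported in $(-1,1)^2$, with $\sum_{m\in\Z^2}\theta(\cdot-m)=1$. Since $X_1,X_2\ge0$, we have $\Phi(x,z,y)=\sum_{m\in\N^2}\Phi_m(x,z,D^my)$, where
\begin{equation}\label{Phim}
\Phi_m(x,z,y):=\int_0^4\theta(X(h)-m)\,\widetilde A\big(P_h(x,z,D^{-m}y)\big)\,W(x,h)\dd h\,.
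\end{equation}

We check the assumptions of Proposition~\ref{PRO2}. Assumption~(a) holds because $Z_1+Z_2\le C\Lambda(x)$. Assumption~(b) follows from the chain rule and from the following bounds.
\begin{itemize}
\item By~\eqref{position}, on the support of the integrand the $y$-coordinate of the particle is $D^{\lfloor X\rfloor-m}y$, with $\lfloor X\rfloor-m\in\{-1,0\}^2$. So derivatives in $y$ are bounded uniformly in $m$.
\item We have $|\partial_s^jw(s,h)|\le C(\|s\|^2+h^2)^{-(j+1)/2}$. Hence $\int|\partial_s^jw(s,h)|\dd h\le C\|s\|^{-j}$ for $j\ge1$. This controls the derivatives of $W$, $Z_1$ and $Z_2$. Also $\int_0^4W\dd h\le C\Lambda(x)$.
\item The derivatives of $X$ and of $\Theta_{Z_1+Z_2}z$ with respect to $(Z_1,Z_2,z)$ grow at most polynomially in $Z_1+Z_2$.
\item Near the point $o$ at height $i$, we have $|\partial_{s_i}^j\zeta|\le C\|s_i\|^{-j}$.
\end{itemize}

Now let $A\in C_0^r(M)$. The function $\varphi$ of Proposition~\ref{PRO2} has mean $\bar\tau\mu(A)=0$. It can be written as
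\begin{equation}\label{psim}
\varphi=\sum_mp(\ell\cdot m)\,\psi_m\circ D^m,\qquad\psi_m(y):=\frac1{p(\ell\cdot m)}\int\Phi_m(x,z,y)\dd x\dd z\,.
\end{equation}
Proposition~\ref{PRO3} below gives Assumption~(ii) of Proposition~\ref{PRO1}. So that proposition applies to $\varphi$.

Pick a point of $M$ according to $\mu$, and let $(x,z,y)$ be its base point in the special flow. This base point has density $\tau(x)/\bar\tau$. In particular $y$ is uniform, and $x\in\mathcal G_N$ with probability tending to $1$. Let $N\in[T,2T]$ be a power of two, and assume that $x\in\mathcal G_N$.

For $T'\le T$, let $n\le N$ be the number of returns to $\Sigma$ before time $T'$. Each of the return times involved is $O(\log N)$. Therefore
\[
S_{T'}A=\sum_{j<n}\Phi\circ R^j+O(\log N),\qquad T'=\sum_{j<n}\tau\circ R^j+O(\log N)\,.
\]
Proposition~\ref{PRO2}, applied to the constant observable $1$, gives $|n-T'/\bar\tau|\le(\log N)^C$. Applying it also to $A$, and using that $\varphi$ is bounded, we get
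\begin{equation}\label{approx}
\sup_{T'\le T}\big|S_{T'}A-Y_{\lfloor T'/\bar\tau\rfloor}\big|\le(\log T)^C\,.
\end{equation}

The right side is $o(a_T)$. This is clear if $\alpha>0$. If $\alpha=0$, then Assumption~(i) and $\Omega(U)\le\log U$ give $\log L(U)\ge U/\log U$ for large $U$. In that case $a_T$ is also slowly varying, because $L'/L\to0$ and $\eta$ is slowly varying. Statements (I) and (II) now follow from~\eqref{approx} and Proposition~\ref{PRO1}, with $\sigma(A)=\bar\tau^{-\alpha}\sigma_0$. By~\eqref{sigma} and the last assertion of Proposition~\ref{PRO3}, we have $\sigma(A)>0$ for some smooth $A$.
\end{proof}

\begin{prop}\label{PRO3}
Under the assumptions of Theorem~\ref{THMgen}, the functions $\psi_m$ of~\eqref{psim} are bounded in $C^r(\T^3)$ and converge pointwise to a function $\psi$ as $\min(m_1,m_2)\to\infty$. For some centered $A\in C^\infty(M)$, the coefficients $\widehat\psi(k)$, $k\ne0$, are nonnegative and not all zero.
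\end{prop}

\begin{proof}
We condition on the first scenery, that is, on $z$. Set $g_1:=g(\ell_1m_1,z)$ and $g_2:=g(\ell\cdot m,z)$. The maps $g(\cdot,z)$ are bi-Lipschitz, uniformly in $z$.

\emph{The bound.} By~\eqref{defX}, ${\rm d}X_i/{\rm d}h\ge c\,w(s_{i+1},h-i-1)$ for $i=1,2$. Hence
\begin{equation}\label{sojourn}
\int_0^4\theta(X(h)-m)\,W(x,h)\dd h\le C+\rho(s_1)\mathbf 1_{\{m\in\{0,1\}^2\}}\,.
\end{equation}
Suppose that $\theta(X(h)-m)\ne0$ for some $h$. If $m_2\le1$, then $\rho(s_2)\ge Z_1(h)\ge g_2-C$. If $m_2\ge2$, then $X_2$ has started to move, so that $Z_1(h)=\rho(s_2)$, and
\begin{equation}\label{support}
|\rho(s_2)-g_1|\le C,\qquad|Z_2(h)-(g_2-g_1)|\le C,\qquad\rho(s_3)\ge g_2-g_1-C\,.
\end{equation}
In both cases, by~\eqref{rho}, the set of such $x$ has measure at most $Ce^{-g_2}$. The $y$-derivatives of the integrand of~\eqref{Phim} are bounded uniformly in $m$. It follows that
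\begin{equation}\label{condbound}
\psi_{m,z}:=e^{g_2}\int\Phi_m(x,z,\cdot)\dd x\qquad\mbox{satisfies}\qquad\|\psi_{m,z}\|_{C^r}\le C\,.
\end{equation}
Since $\psi_m=\int\psi_{m,z}\,\mathbb P_{\ell\cdot m}({\rm d}z)$, the family $(\psi_m)$ is bounded in $C^r$.

\emph{The limit.} Let $\min(m_1,m_2)\to\infty$, and let $z$ vary with $m$ so that $\sup_{0\le u\le g_2}{\rm dist}(\Theta_uz,0)\to0$. By~\eqref{conc} and~\eqref{condbound}, it suffices to show that $\psi_{m,z}(y)$ has a limit that does not depend on the sequence. Since $0$ is fixed by $\Theta$, the supremum still tends to $0$ if we extend the time interval by a bounded amount.

We treat separately each choice of the signs $\varepsilon$ and of the integers nearest to $s_2$ and $s_3$. We substitute
\[
\|s_2\|=e^{-g_1}\xi_1,\qquad\|s_3\|=e^{g_1-g_2}\xi_2\,.
\]
The Jacobian cancels the factor $e^{g_2}$ in~\eqref{condbound}. By~\eqref{sojourn} and~\eqref{support}, $\Phi_m$ is bounded, and it vanishes unless $\xi_1,\xi_2\le C$. By dominated convergence, it remains to find the limit of $\Phi_m$ for fixed $s_1,\xi_1,\xi_2$.

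Both $g_1$ and $g_2-g_1$ tend to infinity, so $s_2$ and $s_3$ tend to integers. For fixed $h>3$, \eqref{rho} gives
\begin{align*}
Z_1(h)-g_1&\longrightarrow u_1:=c_0-\log\xi_1\,,\\
Z_2(h)-(g_2-g_1)&\longrightarrow u_2:=c_0-\log\xi_2-\int_{h-3}^\infty w(0,h')\dd h'\,.
\end{align*}
Since $\beta(0)=1/\gamma$, it follows from~\eqref{defX} that $X_i(h)-m_i-s_i\to u_i/(\gamma\ell_i)$ for $i=1,2$. Also $\Theta_{Z_1+Z_2}z\to0$. Thus $X(h)-m$ converges, and $P_h(x,z,D^{-m}y)$ converges in $M^+$. The limits do not depend on the sequence.

On the support of the integrand of~\eqref{Phim}, the quantity $\int_{h-3}^\infty w(s_3,h')\dd h'=\rho(s_3)-Z_2(h)$ is bounded in terms of $\xi_2$, by~\eqref{support}. But $\int_0^\infty w(0,h')\dd h'=\infty$. So, for large $m$, this support lies in $h\ge3+\delta$ for some $\delta=\delta(\xi_2)>0$. There $W$ is bounded and converges. Hence $\Phi_m$ converges, as required.

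\emph{Non-degeneracy.} Fix $k_0\ne0$ and a smooth nonzero $f\ge0$ supported in $(\frac72,4)$. Let $A=0$ on $M^-$, and on $M^+$ let
\[
A=f(h)\sum_{m\in\Z^2}\theta\big((s_1,s_2)-m\big)\cos(2\pi k_0\cdot D^my)\,.
\]
This formula respects the identifications, so $A$ is smooth. Its Fourier coefficients in $y$ are nonnegative and vanish at $k=0$. Hence $A$ is centered, and the Fourier coefficients of $\psi$ have the same two properties.

At $y=0$ we have $A=f(h)$. As $(\xi_1,\xi_2)$ ranges over $(0,\infty)^2$, the limit of $X(h)-m$ ranges over all of $\R^2$. The computation above therefore gives $\psi(0)>0$. By the $C^r$ bound, $\psi$ is the sum of its Fourier series, so some $\widehat\psi(k)$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM}]
We choose $\nu$ and $\beta$ so that Theorem~\ref{THMgen} applies.

\emph{The case $\alpha\in(0,1)$.} Take $\nu=0$ and $1/\beta(z)=\gamma+\sin^4(\pi z_1)+\sin^4(\pi z_2)$. Then $g(U,z)=U/\beta(z)$. By Laplace's method,
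\[
p(U)=e^{-\gamma U}\Big(\int_\T e^{-U\sin^4(\pi z_1)}\dd z_1\Big)^2\sim c_1U^{-1/2}e^{-\gamma U}\,,
\]
and $\mathbb P_U$ converges to the Dirac mass at $0$. This is~\eqref{conc}.

\emph{The case $\alpha=0$.} For $0\le b\le\frac12$ let $\nu_0(b):=e^{-1/b}\,\widetilde\nu(b)$, where $\widetilde\nu$ is smooth, non-decreasing, and positive for $b>0$. For large $U$, define $\eta=\eta(U)$ by $\nu_0(\eta)=1/U$. Then $\eta$ decreases to $0$. We take $\widetilde\nu$ so flat at $0$ that $\eta\ge\Omega^{-1/2}$ for large $U$. In particular $\eta\,\Omega\to\infty$ and $\eta\ge(\log U)^{-1/2}$. For $0<\delta<1$ we have
\begin{equation}\label{flat}
\nu_0((1+\delta)b)\ge e^{\delta/(2b)}\,\nu_0(b)\,,
\end{equation}
which implies that $\eta$ is slowly varying. We set
\[
b:=\tfrac12\sin^2(\pi z_1),\qquad\nu(z_1):=\nu_0(b),\qquad\beta(z):=1+b\cos(2\pi z_2)\,.
\]
Then $L(U)=\int e^{G(U,z)}\dd z$, where
\[
G(U,z):=U-g(U,z)=b\int_0^{g(U,z)}\cos\big(2\pi(z_2+u\nu_0(b))\big)\dd u\,.
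\]

Fix a small $\delta>0$. The set where $(1-2\delta)\eta\le b\le(1-\delta)\eta$ and $\|z_2\|\le\delta$ has measure at least $c\delta^2\eta$. On this set $U\nu_0(b)\to0$ by~\eqref{flat}, and $g\sim U$, so that $G\ge(1-C\delta)\eta U$ for large $U$. Since $\log(1/\eta)=o(\eta U)$ and $\delta$ is arbitrary, we get $\log L(U)\ge(1-o(1))\eta U$. Consequently, for large $U$,
\begin{equation}\label{bad}
\mathbb P_U\big(G<(1-\delta)\eta U\big)\le e^{-\delta\eta U/2}=o(\eta)\,.
\end{equation}

Suppose now that $G\ge(1-\delta)\eta U$, with $U$ large. If $b\ge(1+\delta)\eta$, then~\eqref{flat} gives $G\le1/\nu_0(b)\le Ue^{-\delta/(2\eta)}$, which is impossible. Moreover $g\le U$, since $G>0$. It follows that $(1-\delta)\eta\le b\le(1+\delta)\eta$, and that the mean of the cosine over $0\le u\le g$ is at least $1-2\delta$. The angle moves at constant speed, so it stays within $C\sqrt\delta$ of $0$ during this whole time.

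Together with~\eqref{bad}, this proves~\eqref{conc}. It also shows that the bounded function $\partial_UG=1-1/\beta(\Theta_gz)$ equals $(1+O(\delta))\eta$ outside the event in~\eqref{bad}. Therefore
\[
L'(U)/L(U)=\int\partial_UG\dd\mathbb P_U\sim\eta(U)\,,
\]
which is Assumption~(i) of Proposition~\ref{PRO1}.
\end{proof}

\section{Possible indices, discrete time and a conjecture}\label{secconj}

\begin{proof}[Proof of Corollary~\ref{COR}]
The indices in $[0,1)$ are given by Theorem~\ref{THM}, and the index $1$ by the flow of~\cite{DDKN} recalled in Section~\ref{secmod}.

Conversely, consider a flow that satisfies the CLT with index $\alpha$, and take $A$ with $\sigma(A)>0$. Since $|S_TA|\le T\|A\|_\infty$, we have $\alpha\le1$. If $\alpha<0$, then $S_TA\to0$ in probability. As $S_{T+t}A-S_TA$ has the law of $S_tA$, this forces $S_tA=0$ for every $t$. Then $A=0$, a contradiction.
\end{proof}

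For $\alpha>1/2$, the flow can be sampled at regular times.

\begin{prop}\label{PRO4}
Let $\alpha\in(\frac12,1)$ and let $(F_t)$ be the flow of Theorem~\ref{THM}. For almost every $t_0\in[1,2]$, the $C^\infty$ diffeomorphism $F_{t_0}$ satisfies the CLT with normalization $n^\alpha$.
\end{prop}

\begin{proof}
Set $\mathcal R_nA:=t_0\sum_{j<n}A\circ F_{jt_0}-S_{nt_0}A$. If $\varsigma_A$ is the spectral measure of $A$ for the flow, then
\[
\|\mathcal R_nA\|_{L^2}^2=\int_\R|E_n(t_0\xi)|^2\,\Big|t_0-\int_0^{t_0}\ee(t\xi)\dd t\Big|^2\dd\varsigma_A(\xi)\,.
\]
For $|\xi|\le\frac14$ the integrand is bounded. For $|\xi|>\frac14$, its integral over $t_0\in[1,2]$ is at most $Cn$. Hence $\int_1^2\|\mathcal R_nA\|_{L^2}^2\dd t_0\le Cn\|A\|_{L^2}^2$.

Since $r>9/2$, the embedding of the Sobolev space $H^r(M)$ into $L^2$ is Hilbert--Schmidt. Summing over an orthonormal basis of $H^r$, we get $\int_1^2\|\mathcal R_n\|_{H^r\to L^2}^2\dd t_0\le Cn$. Thus $\|\mathcal R_{2^j}\|_{H^r\to L^2}=O(j2^{j/2})$ for almost every $t_0$. This norm is subadditive in $n$, so it is $O(\sqrt n\log n)=o(n^\alpha)$. We conclude by Theorem~\ref{THM}.
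\end{proof}

This argument gives nothing for $\alpha<1/2$, where its error bound exceeds the normalization. We leave that case open in discrete time.

\begin{conj}
Every $\alpha\in[0,\frac12)$ is the index of the CLT for some $C^\infty$ volume-preserving diffeomorphism of a closed manifold.
\end{conj}

\end{document}
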